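\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Bounce for arbitrary anisotropy in viscous fluid cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which viscous fluids force a closed universe to bounce, whatever its initial anisotropy. We work in General Relativity with non-tilted Bianchi IX space-times, a pressure $p=\omega\rho$, and bulk and shear viscosities proportional to $\sqrt\rho$. We prove that every contracting solution bounces and enters an accelerated, isotropizing expansion, provided that $-1\le\omega<-1/3$, the bulk viscosity is below an explicit value, and the shear viscosity is at least an explicit value. Both values are optimal. A third explicit condition separates a geodesically complete future from a Big Rip. No other power of the density in the shear viscosity gives a bounce for all data. Finally, finite-time singularities remain absent when the fluid is changed at low density, for instance into radiation.
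\end{abstract}

\tableofcontents

\section{Introduction}

A bounce replaces the Big Bang by a regular passage from contraction to expansion (see Ref.~\cite{Novello} for a review). Viscous fluids provide a simple description of matter able to produce it~\cite{Brevik}. Myrzakulov and Sebastiani~\cite{MS} prescribed exponential and power-law scale factors in flat and closed Friedmann--Robertson--Walker (FRW) space-times, and reconstructed fluids which realize a bounce followed by acceleration. They also observed that the viscosity coefficients typically decide between a bounce and a singularity. FRW bounces have since been discussed in Israel--Stewart theory as well~\cite{Yildiz}.

Such constructions do not tell us whether a given contracting universe will bounce. Anisotropy grows during contraction, and normally leads to the Mixmaster, or BKL, singularity~\cite{Misner,BKL,Ringstrom}. The homogeneous model in which this can be tested is Bianchi IX, which contains the closed FRW universe. With a cosmological constant it has anisotropic bounces, but only for part of the initial data~\cite{BL}. Likewise, Wald's no-hair theorem requires initial expansion and, in type IX, a bound on the curvature~\cite{Wald}.

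Shear viscosity is a natural remedy, and power laws in the energy density go back to Belinskii and Khalatnikov~\cite{BK}. The works closest to the present one concern the law $\eta\propto\sqrt\rho$. Ganguly and Bruni~\cite{GB} combined it with a quadratic Equation of State (EoS) and found numerically quasi-isotropic Bianchi IX bounces. The idea of protecting a bounce with this stress is theirs. Ganguly~\cite{Ganguly} gave isotropization results for contracting Bianchi models with $\rho+3p>0$, a case in which the fluid cannot itself produce a bounce. Ganguly and Quintin~\cite{GQ} studied microscopic models of the viscosity, treating Bianchi IX numerically. To our knowledge, no viscous fluid has been proved to give a bounce for all Bianchi IX data.

The purpose of this work is to give such a proof, with the exact thresholds on the viscosities. The scale factor is not prescribed, and the initial shear and curvature can be arbitrarily large compared with the energy density. In this way the dependence on the viscosity noticed in Ref.~\cite{MS} becomes a criterion on the whole space of non-tilted solutions.

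In Section {\bf 2} we present the equations. In Section {\bf 3} we state the main theorem and prove that the bounce occurs. In Section {\bf 4} we construct singular solutions, which show that the thresholds and the exponent $1/2$ are optimal. Section {\bf 5} deals with fluids having a general EoS at low density. Section {\bf 6} contains the conclusions.

We set $c=8\pi G_N=1$. In estimates, $c$ and $C$ are positive constants which may depend on the solution and change from line to line.

\section{Viscous fluids in Bianchi IX space-time}

Let $\vartheta^i$ be left-invariant orthonormal one-forms on the unit three-sphere. The metric is
\begin{equation}
ds^2=-dt^2+a(t)^2\sum_{i=1}^3\ell_i(t)^2(\vartheta^i)^2\,,\qquad \ell_i=e^{\beta_i}\,,\qquad \beta_1+\beta_2+\beta_3=0\,.
\end{equation}
The Hubble parameter is $H=\dot a/a$, and the shear scalar is $\sigma^2=\frac12\sum\dot\beta_i^2$. The fluid is non-tilted, with velocity $U=\partial_t$ and stress-energy tensor
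\begin{equation}
T_{\mu\nu}=\rho\,U_\mu U_\nu+(p-3H\zeta)(g_{\mu\nu}+U_\mu U_\nu)-2\eta\,\sigma_{\mu\nu}\,.
\end{equation}
The bulk and shear viscosities satisfy $\zeta,\eta\ge0$, so that the entropy production is non-negative. Since there is no energy flux, the momentum constraint allows the initial data to be diagonalized, and the evolution keeps them diagonal~\cite{WE}.

The spatial curvature is described by
\begin{equation}
W=\sum_i\ell_i^4-2\sum_{i<j}\ell_i^2\ell_j^2\,,\qquad
S_i=4\ell_i^2(\ell_i^2-\ell_j^2-\ell_k^2)-\tfrac43W\,,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$ in the second formula. The spatial Ricci scalar is $-2W/a^2$, and the traceless Ricci tensor has eigenvalues $S_i/a^2$. Schur's inequality gives $W\ge-9/\sum\ell_i^2\ge-3$. The field equations read
\begin{align}
3H^2&=\rho+\sigma^2+W/a^2\,,\label{Fr}\\
\dot H+H^2&=-\tfrac23\sigma^2-\tfrac16(\rho+3p)+\tfrac32\zeta H\,,\label{Ray}\\
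\dot\rho+3H(\rho+p)&=9\zeta H^2+4\eta\sigma^2\,,\label{CL}\\
\ddot\beta_i+(3H+2\eta)\dot\beta_i&=-S_i/a^2\,.
\end{align}
By a solution we mean one with $\rho>0$ initially, extended maximally to the future.

We pass to conformal time, $d\tau=dt/a$, whose derivative is denoted by a prime, and define
\begin{equation}
h=\dot a=\frac{a'}a\,,\quad Y=a\sqrt{\frac\rho3}\,,\quad T=\frac16\sum_i\beta_i'^2\,,\quad V=\frac W3\ge-1\,,\quad \nu=h+a\eta\,.
\end{equation}
As in Misner's picture~\cite{Misner}, $\beta$ moves like a particle in a potential, here with friction $2\nu$. With $E=T+V$ we have
\begin{equation}
\beta_i''+2\nu\beta_i'=-S_i\,,\qquad E=h^2-Y^2\,,\qquad E'=-4\nu T\,.\label{part}
\end{equation}

These equations show the obstacle to a bounce. If $\eta=0$, then $E$ cannot decrease during contraction. A contracting universe with $E>0$ therefore keeps $\dot a^2\ge E>0$ as long as $\rho\ge0$. For such data no bulk viscous fluid with non-negative density, in particular none of the type used in Ref.~\cite{MS}, can realize the bounce.

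\section{Bounce solutions with arbitrary anisotropy}

We consider the fluids
\begin{equation}
p=\omega\rho\,,\qquad \zeta=\frac23\,\xi\sqrt{\frac\rho3}\,,\qquad \eta=\lambda\sqrt{\frac\rho3}\,,\label{fluid}
\end{equation}
with constants $\omega\ge-1$, $\xi\ge0$ and $\lambda>0$. We put
\begin{equation}
\delta=-\frac{1+3\omega}{2}\le1\,.
\end{equation}
When $\xi<\delta$, which requires $\omega<-1/3$, we define $\lambda_c$ as the root $\lambda$ of
\begin{equation}
2(\lambda x_*-1)=\sqrt{1-x_*^2}\,,\qquad x_*=\frac{2\lambda+\xi}{2+\delta}\,.\label{crit}
\end{equation}
The difference of the two sides increases strictly with $\lambda$. It is negative at $\lambda=1$ and positive when $x_*=1$. Hence the root is unique, and $1<\lambda_c<1+(\delta-\xi)/2\le3/2$. For $\xi=0$ it is
\begin{equation}
\lambda_c^2=\frac{5-6\omega+\sqrt{9\omega^2-6\omega-2}}{8}\,,
\end{equation}
so that $\lambda_c$ grows from $1$ as $\omega\to-1/3$ to about $1.35$ at $\omega=-1$.

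\begin{theorem}
Consider the fluid \eqref{fluid} with $\xi\ne\delta$.
\begin{itemize}
\item[(A)] If $\xi<\delta$ and $\lambda\ge\lambda_c$, every solution ends in an accelerated expansion, in which the $\beta_i$ converge and
\begin{equation}
a\to\infty\,,\quad \dot a\sim Ca^{\delta+\xi}\,,\quad \frac{a\ddot a}{\dot a^2}\to\delta+\xi\,,\quad \Omega=\frac{\rho}{3H^2}\to1\,,\quad \frac\sigma H\to0\,.\label{asy}
\end{equation}
In particular, every initially contracting solution bounces. For $\delta+\xi\le1$ all timelike and null geodesics are future complete. For $\delta+\xi>1$ the expansion ends in a Big Rip at finite time.
\item[(B)] If $\xi>\delta$, or if $\xi<\delta$ and $\lambda<\lambda_c$, there are solutions which contract monotonically to $a=0$ in finite time, with $\rho\to\infty$.
\end{itemize}
\end{theorem}

Part (B) is proved in Section {\bf 4}. For the fluid \eqref{fluid}, Eqs.~\eqref{Ray} and \eqref{CL} become
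\begin{equation}
h'=YG-2T\,,\qquad Y'=hG+2\lambda T\,,\qquad G=\delta Y+\xi h\,,\qquad \nu=h+\lambda Y\,.\label{hY}
\end{equation}
Together with \eqref{part}, they form a smooth autonomous system. Since $Y'\ge\delta hY$, the density stays positive. Since $T\le h^2+1$, the final conformal time $\tau_+$ can be finite only if $|h|+Y$ is unbounded.

The shear cancels from one combination of Eqs.~\eqref{hY}. Defining
\begin{equation}
Z=\lambda h+Y\,,\qquad D=\lambda^2-1\,,
\end{equation}
we find
\begin{equation}
Z'=G\nu\,,\qquad \nu'=GZ+2DT\,,\qquad Z^2-\nu^2=DE\,.\label{Znu}
\end{equation}
In the rest of this Section we assume $\xi<\delta$ and $\lambda\ge\lambda_c$, so that $D>0$.

\subsection{Acceleration after the bounce}

\begin{lemma}\label{trap}
If at some time $E<0$ or $h\ge0$, the conclusions of (A) hold.
\end{lemma}

\begin{proof}
Suppose first that $E=E_1<0$ at some time. While $E<0$ we have $Y>|h|$, and so $\nu\ge(\lambda-1)Y>0$. Thus $-1\le E\le E_1$ from then on. Using $Y^2\ge|E_1|$ and $|Z|\le(\lambda+1)Y$, we get
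\[
Z'\ge(\delta-\xi)(\lambda-1)Y^2\ge c\,(1+Z^2)\,,
\]
so that $\tau_+<\infty$. Moreover $Y\le|h|+1$, which gives $Z\le1-(\lambda-1)|h|$ for $h<0$. As $Z$ increases, $h$ is bounded below, and therefore it must be unbounded above. It follows that $Z\to\infty$ and $h\to\infty$.

Otherwise $E\ge0$ throughout, and $h\ge Y>0$. Then $\nu>0$, so $E$ is bounded, and $Y'\ge\delta Y^2$. Again $\tau_+<\infty$ and $h\to\infty$.

In both cases $E$ and $T\le E+1$ are bounded on a finite interval, so the $\beta_i$ converge. Also $Y=h+O(1/h)$ and $h'=(\delta+\xi)h^2+O(1)$. Hence $\ln h-(\delta+\xi)\ln a$ converges, and \eqref{asy} follows. The remaining proper time $\int da/h$ is infinite exactly when $\delta+\xi\le1$. In the opposite case $a$, $H$ and $\rho$ diverge at finite time.

Finally, the spatial momentum $P$ of a causal geodesic either vanishes identically or obeys $|(\ln aP)'|\le\max_i|\beta_i'|$. It is therefore bounded, and so is the derivative of $t$ with respect to the affine parameter. The geodesic is future complete whenever $t\to\infty$.
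\end{proof}

It remains to exclude solutions which satisfy
\begin{equation}
u\equiv-h\ge Y>0\qquad\text{for all }\tau<\tau_+\,.\label{bad}
\end{equation}
We will show that such a solution would slow down, escape along a channel of the potential, and be exactly axisymmetric. The threshold \eqref{crit} then gives a contradiction.

\subsection{A virial inequality for the anisotropy}

Viscosity acts on $T$ and not on $V$. The next inequality prevents the anisotropy from being stored mostly in $V$.

\begin{lemma}\label{vir}
The function $\phi=\ln(\ell_1+\ell_2+\ell_3)$ satisfies $\phi'^2\le4T$ and, for every $M\ge0$,
\begin{equation}
\phi''\le\Big(\frac{39}5+M\Big)T-\frac{24}5E+\frac{4\nu^2}{3+M}\,.\label{virial}
\end{equation}
\end{lemma}

\begin{proof}
With the weights $w_i=\ell_i/\sum_j\ell_j$ we have $\phi'=\sum w_i\beta_i'$ and
\[
\phi''+2\nu\phi'=\Delta-\sum_iw_iS_i\,,\qquad \Delta=\sum_iw_i(\beta_i'-\phi')^2\,.
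\]
Write the largest and smallest $\beta_i'$ as $m\pm n$. The third is $-2m$, so $3T=3m^2+n^2$. Averaging $(\beta_i'-m)^2\le n^2$ gives $\Delta\le n^2-(\phi'-m)^2$, which is the Bhatia--Davis bound. By the Cauchy--Schwarz inequality, $\frac34\phi'^2\le3m^2+(\phi'-m)^2$. Therefore
\begin{equation}
\Delta+\tfrac34\phi'^2\le3T\,,\label{kin}
\end{equation}
and in particular $\phi'^2\le4T$.

Next we show that $\sum w_iS_i\ge\frac85W$. This is equivalent to
\[
\mathcal P\equiv15\sum_i\ell_i^3(\ell_i^2-\ell_j^2-\ell_k^2)-11(\ell_1+\ell_2+\ell_3)W\ge0\,,
\]
which we prove for all $\ell_i\ge0$ by the standard reduction for symmetric polynomials. Being symmetric of degree five, $\mathcal P$ is affine in $\ell_1\ell_2\ell_3$ when the other two elementary symmetric functions are fixed. This product can be extremal only where one variable vanishes or two coincide, because three distinct positive roots of a cubic persist under a small change of its constant term. By homogeneity, it suffices to check that for $r\ge0$
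\begin{align*}
\mathcal P(r,1,0)&=(r-1)^2(r+1)(4r^2-7r+4)\ge0\,,\\
\mathcal P(r,1,1)&=2r^2(2r^3-11r^2+7r+29)=\tfrac2{27}r^2\left[(3r-10)^2(6r+7)+9r+83\right]\ge0\,.
\end{align*}
Combining this bound with \eqref{kin} and $W=3(E-T)$, we obtain
\[
\phi''\le\tfrac{39}5T-\tfrac{24}5E-\tfrac34\phi'^2-2\nu\phi'\,.
\]
Adding $M(T-\phi'^2/4)\ge0$ to the right side and maximizing over $\phi'$ gives \eqref{virial}.
\end{proof}

\subsection{Damping of the Mixmaster oscillations}

\begin{lemma}\label{damp}
A solution satisfying \eqref{bad} has $\tau_+=\infty$, $\int^\infty(u^2+T)\,d\tau<\infty$ and $u\to0$.
\end{lemma}

\begin{proof}
Put $\hat\delta=\delta-\lambda\xi$. We first show that
\begin{equation}
13\,\hat\delta<16\,D\,.\label{gap}
\end{equation}
If $x_*\ge1$, then $\hat\delta\le\delta-\xi\le2(\lambda-1)<D$. If $x_*<1$, set
\[
d=\delta-\xi/x_*\,,\qquad r=(2+d)\sqrt{1-x_*^2}\,.
\]
Then $2\lambda=(2+d)x_*$, so $0<d\le1$, and $\hat\delta\le d$ because $\lambda x_*>1$. The condition $\lambda\ge\lambda_c$ and the definition of $D$ become
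\[
r^2+r\le d^2+2d\,,\qquad D=d+\tfrac14(d^2-r^2)\,.
\]
If we had $r^2\ge d^2+\frac34d$, then $r^2\ge\frac74d^2$ and $r>\frac54d$, contradicting the first relation. Hence $D>\frac{13}{16}d$, and \eqref{gap} holds.

We now construct a function $F$ such that
\begin{equation}
F\ge cu-2\,,\qquad F'\le-cu^2\,.\label{Lyap}
\end{equation}
In doing so we use $|\phi'|\le2\sqrt{E+1}\le2\sqrt E+2$ and $0\le E\le u^2$.

\emph{Case $\hat\delta\ge0$.} With $\mu=39/(10D)$ and a constant $A>2\lambda\mu$, take
\[
F=\phi'-(A-2\lambda\mu)Z-\mu(\lambda Z+\nu)\,.
\]
By \eqref{bad} and \eqref{Znu}, $-Z\ge(\lambda-1)u$ and $|\nu|\le-Z$. The identity $(\lambda Z+\nu)^2=D^2E+(Z+\lambda\nu)^2$ then gives $-\mu(\lambda Z+\nu)\ge\frac{39}{10}\sqrt E$. This proves the first part of \eqref{Lyap}.

For the second part we use \eqref{Znu}, Eq.~\eqref{virial} with $M=0$, and
\[
G=\hat\delta Y+\xi\nu\,,\qquad Z=\lambda\nu-DY\,,\qquad E=\nu^2-2\lambda\nu Y+DY^2\,.
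\]
The terms in $T$ cancel, leaving
\begin{align*}
F'&\le-G\Big(A\nu-\frac{39}{10}Y\Big)-\frac{24}5E+\frac43\nu^2\\
&=-\frac3{10}(16D-13\hat\delta)Y^2-\Big(A\xi+\frac{52}{15}\Big)\nu^2+\Big(\frac{48}5\lambda+\frac{39}{10}\xi-A\hat\delta\Big)\nu Y\,.
\end{align*}
If $\hat\delta>0$, we choose $A$ so that the last term vanishes. This is allowed, since \eqref{gap} gives $A\ge48\lambda/(5\hat\delta)>2\lambda\mu$. If $\hat\delta=0$, then $\xi>0$ and we take $A$ large. In both cases the quadratic form is negative definite. As $u=\lambda Y-\nu$, we get \eqref{Lyap}.

\emph{Case $\hat\delta<0$.} The function $J=\delta u-\xi Y$ satisfies $J\ge(\delta-\xi)u$ and $J'=2\hat\delta T-G^2$. Take $F=\phi'+KJ$ with $K$ large, and $M=2K|\hat\delta|-39/5$. Then $F\ge cu-2$ and
\[
F'\le-KG^2-\frac{24}5E+\frac{4\nu^2}{3+M}\,.
\]
On $0\le Y\le u$ we have $G^2+E\ge cu^2$ with $c$ independent of $K$, because $G=(\delta-\xi)u$ where $E=0$. Since $|\nu|\le\lambda u$, Eq.~\eqref{Lyap} holds for large $K$.

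By \eqref{Lyap}, $u$ and $Y$ are bounded, so $\tau_+=\infty$, and $u^2$ is integrable. Integrating $u'=2T-YG$ shows that $T$ is integrable. Then $u'$ is integrable too, and $u\to0$.
\end{proof}

\subsection{Escape along the channels of the potential}

The potential has three infinite channels, along whose axes $V\to0^-$. In vacuum, only axisymmetric solutions can follow them forever~\cite{BKL,Ringstrom}. We need an analogous statement with friction.

\begin{lemma}\label{chan}
For a solution satisfying \eqref{bad}, after relabelling the axes, $\beta=(b,b,-2b)$ at late times, with $b'>0$ and $b\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\beta(\tau_n)$ is bounded along a sequence $\tau_n\to\infty$. As $T$ is bounded, a subsequence of the solutions shifted by $\tau_n$ converges on a short interval. By Lemma~\ref{damp}, the limit solves \eqref{part} and \eqref{hY} with $h=Y=T=0$, so that $W=S_i=0$. This is impossible, since $S_i-\frac23W=2[\ell_i^4-(\ell_j^2-\ell_k^2)^2]$ is positive for the largest $\ell_i$. Hence $|\beta|\to\infty$.

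Call the smallest length $\ell_3$. It tends to zero, and the first factor in
\[
W=\left[(\ell_1+\ell_2)^2-\ell_3^2\right]\left[(\ell_1-\ell_2)^2-\ell_3^2\right]\le3E
\]
diverges. Thus $\ell_1-\ell_2\to0$ and $\ell_1,\ell_2\to\infty$, and by continuity the smallest axis is eventually a fixed one. We write $\beta=(b+z,b-z,-2b)$, with $b\to\infty$ and $z\to0$. Then
\begin{gather}
W=4e^{4b}\sinh^22z-4e^{-2b}\cosh2z+e^{-8b}\,,\\
b''+2\nu b'=-\tfrac16W_b\,,\qquad z''+2\nu z'=-\tfrac12W_z\,,\label{bz}
\end{gather}
where subscripts denote partial derivatives. At late times
\[
W_b\ge e^{4b}z^2+e^{-2b}\,,\qquad \tfrac12W_z=\left[16e^{4b}+O(W_b)\right]z\,.
\]

Since $b'$ is bounded and $\nu,b'$ are square integrable, the first of Eqs.~\eqref{bz} shows that $W_b$ is integrable. With $N=\exp(2\int\nu\,d\tau)$, the same equation reads $(Nb')'=-NW_b/6<0$. As $b\to\infty$, this forces $b'>0$ at all late times, and hence $\int^\infty NW_b\,d\tau<\infty$.

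The function $y=\sqrt N z$ therefore satisfies
\[
\int^\infty e^{4b}y^2\,d\tau<\infty\,,\qquad y''+(16e^{4b}+R)\,y=0\,,\qquad R=O(W_b)-\nu'-\nu^2\,.
\]
By \eqref{Znu} and Lemma~\ref{damp}, $|R|$ is integrable and $|R|\le Ce^{4b}$. For $Q=y'^2+16e^{4b}y^2$ we get
\[
Q'=64\,b'e^{4b}y^2-2Ryy'\ge-|R|\,Q\,.
\]
Unless $y\equiv0$, it follows that $Q\ge c>0$. But then
\[
(yy')'=Q-(32e^{4b}+R)y^2\ge c-Ce^{4b}y^2\,,
\]
so that $yy'\to\infty$ and $y^2\to\infty$. This contradicts the integrability of $e^{4b}y^2$. Hence $z\equiv0$.
\end{proof}

For axisymmetric contracting solutions we use Hubble-normalized variables~\cite{WE},
\begin{equation}
s=-\ln a\,,\quad x=\frac Yu\,,\quad g=\delta x-\xi\,,\quad v=-\frac V{u^2}=\frac{e^{-2b}(4-e^{-6b})}{3u^2}\,,\quad \bar T=\frac T{u^2}=1-x^2+v\,.
\end{equation}
When $b'>0$, the equations of motion give
\begin{gather}
\frac{db}{ds}=\sqrt{\bar T}\,,\qquad \frac{d\ln u}{ds}=2\bar T-xg\,,\label{bu}\\
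\frac{dx}{ds}=2\bar T(\lambda-x)-g(1-x^2)=(2+\delta)(1-x^2)(x_*-x)+2v(\lambda-x)\,.\label{x}
\end{gather}

\begin{proof}[Proof of (A)]
Assume \eqref{bad}. By Lemma~\ref{chan}, Eqs.~\eqref{bu} and \eqref{x} hold at late times, with $0<x\le1$ and $v>0$. Moreover $s\to\infty$, because $Z\to0$ while $|d\ln|Z|/ds|=|G\nu/(uZ)|$ is bounded.

For $\epsilon>0$, put $\gamma=1+1/(4\epsilon)$ and
\[
L=b+\ln u+\gamma\ln(\lambda-x)\,.
\]
Since $\lambda-1\le\lambda-x\le\lambda$, we have $v\ge ce^{-2L}$. From $\sqrt{\bar T}\le\epsilon/2+\bar T/(2\epsilon)$ we obtain
\begin{equation}
\frac{dL}{ds}\le\Phi(x)\equiv\frac\epsilon2+g\left[\gamma\,\frac{1-x^2}{\lambda-x}-x\right]\,.\label{Phi}
\end{equation}
It is enough to prove $L\to-\infty$. Indeed, then $v\to\infty$, and \eqref{x} gives $dx/ds\to\infty$, which contradicts $x\le1$.

If $x_*\ge1$, Eq.~\eqref{x} implies $x\to1$. With $\epsilon=\delta-\xi$ we have $\Phi(1)=-\epsilon/2$, so $L\to-\infty$.

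If $x_*<1$, take $\epsilon=\sqrt{1-x_*^2}$. Since $g(x_*)=2(\lambda-x_*)>0$,
\[
\Phi(x_*)=\sqrt{1-x_*^2}-2(\lambda x_*-1)\le0\,,
\]
where the inequality is exactly the condition $\lambda\ge\lambda_c$. The bracket in \eqref{Phi} is thus negative at $x_*$. It decreases on $[x_*,1]$, because there $\lambda x>1$ and so $1+x^2-2\lambda x<0$. As $g$ is positive and increasing, $\Phi$ decreases strictly on $[x_*,1]$.

By \eqref{x}, $x$ cannot cross $x_*$ downwards, and $x_*-x$ decays exponentially while it is positive. Hence the positive part of $\Phi(x)$ is integrable in $s$, $L$ is bounded above, and $v\ge c>0$. Inserting this in \eqref{x}, we see that $dx/ds$ has a positive lower bound for $x\le x_1$, with some $x_1\in(x_*,1)$. Eventually $x\ge x_1$, so that $\Phi(x)\le\Phi(x_1)<0$ and $L\to-\infty$.

Thus \eqref{bad} is impossible, and Lemma~\ref{trap} applies to every solution.
\end{proof}

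\section{Singular solutions}

\subsection{Fluids beyond the thresholds}

\begin{proof}[Proof of (B)]
Let $\xi>\delta$. In the closed FRW case $\beta=0$ we have $E=-1$, and we may write $h=\sinh\psi$, $Y=\cosh\psi$. Then
\[
\psi'=\tfrac12(\delta+\xi)e^\psi-\tfrac12(\xi-\delta)e^{-\psi}\,.
\]
If $\psi$ is sufficiently negative initially, it tends to $-\infty$ in finite conformal time, with $d\ln a/d\psi\to1/(\xi-\delta)$. Hence $a\to0$ in finite proper time, and $\rho=3Y^2/a^2\to\infty$.

Now let $\xi<\delta$ and $\lambda<\lambda_c$. Then $0<x_*<1$ and $\Sigma\equiv\sqrt{1-x_*^2}>2(\lambda x_*-1)$. Consider axisymmetric solutions, and put $m=e^{-2b}/u^2$ and $r=e^{-6b}$, so that $v=m(4-r)/3$. Equation \eqref{x} is completed by
\[
\frac{dm}{ds}=-2\left(\sqrt{\bar T}+2\bar T-xg\right)m\,,\qquad \frac{dr}{ds}=-6\sqrt{\bar T}\,r\,.
\]
This system is smooth near the fixed point $(x,m,r)=(x_*,0,0)$. The Jacobian there is triangular, with eigenvalues
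\[
-(2+\delta)\Sigma^2\,,\qquad -2\left[\Sigma-2(\lambda x_*-1)\right]\,,\qquad -6\Sigma\,,
\]
all negative. Every nearby point with $m,r>0$ defines Bianchi IX data satisfying the constraint, and its orbit converges to the fixed point. Along it,
\[
\frac{d\ln|H|}{ds}\to1-2(\lambda x_*-1)>1-\Sigma>0\,.
\]
Thus the proper time $\int ds/|H|$ is finite, and $\rho=3x^2H^2\to\infty$.
\end{proof}

In both cases the curvature diverges, since $R_{\mu\nu}R^{\mu\nu}=T_{\mu\nu}T^{\mu\nu}\ge\rho^2$.

\subsection{Fluids with other viscosity laws}

One might expect a shear viscosity growing faster than $\sqrt\rho$ to favour the bounce. In fact it can freeze the universe in a shape of negative spatial curvature, for which a bounce is impossible.

\begin{proposition}\label{other}
Let $p$, $\zeta\ge0$ and $\eta\ge0$ be smooth functions of $\rho$, $a$ and $H$, with $\rho+p\ge0$. Suppose that for $\rho\ge\rho_1>0$ either
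\[
\text{(i)}\quad \eta\le\sqrt{\rho/3}\,,\qquad\text{or}\qquad\text{(ii)}\quad \eta\ge\eta_1\rho^n\ \text{ with }\ \eta_1>0\,,\ n>1/2\,.
\]
Then a non-empty open set of data gives solutions which never stop contracting and end within finite proper time.
\end{proposition}

\begin{proof}
Take data with $H<0$, $\rho>\rho_1$, scale factor $a_0$, and $\beta$ in a fixed bounded ball on which $V>2$. By \eqref{CL}, $\rho$ does not decrease during contraction. We show that $E\ge1$ persists. Then $\dot a\le-1$, and the solution lasts at most a time $a_0$.

In case (i), $E>0$ gives $-h>Y\ge a\eta$. Hence $\nu<0$, and $E$ does not decrease.

In case (ii), fix $\alpha$ with $\max(0,1-n)<\alpha<1/2$. As long as $V\ge1$, we have $\rho\le3H^2$ and $|H|\ge1/a$, while $\dot\rho\ge4\eta\sigma^2$ by \eqref{CL}. Therefore
\[
\int\rho^\alpha dt\le3^\alpha\int_0^{a_0}a^{-2\alpha}da\,,\qquad
\int\rho^{-\alpha}\sigma^2dt\le\int_{\rho_1}^\infty\frac{d\rho}{4\eta_1\rho^{n+\alpha}}<\infty\,.
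\]
The Cauchy--Schwarz inequality gives $\int\sigma\,dt\le Ca_0^{1/2-\alpha}$, with $C$ independent of the data. For small $a_0$, the point $\beta$ cannot move far enough to reach $V=1$.
\end{proof}

Among the power laws $\eta\propto\rho^n$, only $n=1/2$ can therefore give a bounce for all data.

\section{Fluids with a general Equation of State at low density}

The fluid \eqref{fluid} accelerates forever, while a realistic model must leave inflation, as stressed in Ref.~\cite{MS}. To avoid singularities, however, we need \eqref{fluid} only at high density.

\begin{proposition}
Let $p(\rho)$, $\zeta(\rho)\ge0$ and $\eta(\rho)\ge0$ be smooth for $\rho>0$, with $0<\rho+p\le2\rho$. Suppose that for $\rho\ge\rho_1$ they are given by \eqref{fluid}, with $\xi<\delta$, $\delta+\xi\le1$ and $\lambda\ge\lambda_c$. Then every solution is regular for all future proper time.
\end{proposition}

\begin{proof}
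Suppose that a solution ends at $t_+<\infty$. By \eqref{part}, $E$ does not increase while $H>0$, and $E<0$ when $H=0$. Hence $3H^2=\rho+3E/a^2\le\rho+C$ whenever $H>0$. Equation \eqref{CL} then gives $\dot\rho\ge-C\rho\sqrt{1+\rho}$ at all times. So the positive function
\[
I=\int_\rho^\infty\frac{dr}{r\sqrt{1+r}}
\]
satisfies $\dot I\le C$ and has a finite limit at $t_+$. This means that $\rho$ has a limit in $(0,\infty]$.

If $\rho\to\infty$, the solution eventually obeys the equations of the fluid \eqref{fluid}. By part (A) of the Theorem it is regular at $t_+$, a contradiction.

Otherwise $\rho$ stays in a compact subset of $(0,\infty)$, and $H$ is bounded above. Integrating $3H\ge-\dot\rho/(\rho+p)$ bounds $a$ away from zero. It follows that $\int^{t_+}|H|\,dt<\infty$. By \eqref{Fr}, $\sigma^2\le3H^2+3/a^2$, so \eqref{Ray} gives
\[
\frac{d}{dt}\operatorname{arsinh}H\ge-C(1+|H|)\,.
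\]
Thus $H$ is bounded, and so are $\ln a$, $\sigma$ and $\beta$. The solution extends beyond $t_+$, again a contradiction.
\end{proof}

This class includes fluids which become ordinary radiation at low density, with $p=\rho/3$ and $\zeta=\eta=0$. In that range the expansion decelerates, by \eqref{Ray}.

\section{Conclusions}

We have shown that a viscous fluid with positive density and non-negative entropy production can make every contracting non-tilted Bianchi IX universe bounce and then inflate. For the family \eqref{fluid}, away from the borderline $\xi=\delta$, this happens if and only if $\xi<\delta$ and $\lambda\ge\lambda_c$. The two viscosities play opposite roles. Shear viscosity turns the anisotropy into the fluid which drives the bounce. Bulk viscosity opposes the bounce, and it causes a Big Rip afterwards when $\delta+\xi>1$.

The result has some limits. We have not treated the borderline $\xi=\delta$, tilted flows or additional matter components. Our statements concern the future, and we do not claim past completeness. The singular solutions found for $1<\lambda<\lambda_c$ are axisymmetric. The threshold for a bounce of generic data, as opposed to all data, may therefore be smaller than $\lambda_c$, although by Proposition~\ref{other} it is not below $1$.

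Finally, as in Refs.~\cite{MS,GB}, the viscous stresses have no relaxation time. Such a description is acausal and unstable for inhomogeneous perturbations~\cite{HL}, and here $dp/d\rho<0$ at high density. We therefore make no claim beyond homogeneous space-times. For the effect of shear stresses with a finite relaxation time near a Friedmann singularity, see Ref.~\cite{Belinski}.

\end{document}
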